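\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{The cofiber of $\sigma$ and the stable 51 and 52 stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short classical proof of the Adams differential
$d_2(D_1)=h_0^2h_3g_2$ at the prime $2$, which Isaksen and Xu obtained by
motivic methods. The proof applies the ordinary Leibniz rule to one
relation in the Adams $E_2$-page of the cofiber of $\sigma$. The motivic
differential follows from the classical one.
\end{abstract}

\maketitle

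\section{Introduction}

Most $d_2$ differentials in the $2$-primary Adams spectral sequence can be
deduced from a few basic ones by means of products in the $E_2$-page. The
first element to resist Bruner's systematic use of this method was $D_1$,
in the $52$-stem. An unpublished argument of Mahowald for
$d_2(D_1)=h_0^2h_3g_2$ also turned out to contain an error. See \cite{IX}
for this history.

Isaksen and Xu \cite{IX} proved the differential from three ingredients.
The first is Tangora's Massey product $G=\langle h_1,h_0,D_1\rangle$,
computed in the Lambda algebra beyond the published Curtis tables
\cite{Tan}. The second is the motivic differential
$d_2(\tau G)=h_5c_0d_0$ from \cite{DI1}, whose target vanishes classically.
The third is Moss's higher Leibniz rule \cite{Moss}. They pointed out that
they had no proof within the classical Adams spectral sequence.

Since then, two general methods have made it possible to find $d_2$
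differentials in this range by machine. One compares the motivic sphere
with the cofiber of $\tau$ and computes the algebraic Novikov spectral
sequence \cite{GWX, IWX}. The other computes a resolution over the secondary
Steenrod algebra \cite{BJ, Chua}.

The proof in this note needs neither of these methods, and none of the
three ingredients of \cite{IX}. It shows that products do determine
$d_2(D_1)$, once the sphere is replaced by the two-cell complex $C\sigma$.
We find a relation in the $E_2$-page of $C\sigma$, differentiate it, and
push the result back to the sphere along an extension of $\nu$. As in
\cite{IX}, we take the $E_2$-page of the sphere as known. The only non-zero
differentials that we assume are the familiar ones on $h_5$, $f_0$, and
$c_2$, and the only Massey product that we evaluate is
$\langle h_2,h_3,h_2\rangle=h_3^2$.

The use of small complexes to find differentials in the sphere goes back to
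Barratt, Mahowald, and Tangora \cite{MT, BMT}. Pushing a differential forward
along a map of Adams filtration one is also the basis of the $RP^\infty$
method of Wang and Xu \cite{WX1}. Our contribution is the relation in
Lemma \ref{lem:relation} and its application to $D_1$.

We recall what the differential implies about stable homotopy groups.

\begin{thm}[\cite{IX}]
At the prime $2$, the stable $51$-stem has order $128$, and the stable
$52$-stem is $(\Z/2)^3$.
\end{thm}

\begin{proof}
We follow \cite{IX}. Theorem \ref{thm:main} removes $D_1$ and
$h_0^2h_3g_2$, and all other differentials in these stems are given in
\cite{DI1}. The $E_\infty$-page then has dimension $7$ in the $51$-stem and
dimension $3$ in the $52$-stem. The latter stem has no hidden $2$ extensions
\cite{DI1}.
\end{proof}

\begin{rem}
The group structure of the $51$-stem was determined in \cite{IX} up to one
extension. Wang and Xu \cite{WX2} later showed that the group is
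$\Z/8\oplus\Z/8\oplus\Z/2$.
\end{rem}

\section{The differential}

We write $\Ext^{s,f}$ for the classical Adams $E_2$-page of the sphere in
stem $s$ and filtration $f$. The symbol $d_1$ always denotes the element of
$\Ext^{32,4}$, and $d_2$ always denotes the Adams differential.

We use the following facts about $\Ext$.
\begin{enumerate}[(A)]
\item The group $\Ext^{41,6}$ is zero. The groups $\Ext^{19,3}$,
$\Ext^{48,6}$, $\Ext^{49,5}$, and $\Ext^{52,5}$ are one-dimensional,
generated by $c_1$, $h_0h_5e_0$, $h_5f_0$, and $D_1$ respectively.
\item The products $h_1h_3^2$, $h_0d_1$, $h_0h_3c_2$, $h_0D_1$, and
$c_1d_1$ are zero.
\item There are relations $h_0^2c_2=h_2e_1$ and $h_0^2f_1=h_1h_3d_1$.
\item The elements $h_0^2h_5e_0$, $h_3^2e_1=h_1h_3g_2$, and
$h_0h_2h_5e_0=h_0^2h_3g_2$ are non-zero.
\end{enumerate}
All of these are recorded in \cite{BR}; see \cite{DI2} for charts. The
equalities above in filtrations $6$ and $7$ in (C) and (D) come from the
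standard relations $h_0f_1=h_3p$, $h_0p=h_1d_1$, $h_3e_1=h_1g_2$,
$h_2e_0=h_0g$, and $h_5g=h_3g_2$ \cite{Lin}. Also, $c_1d_1=0$ is $\Sq^0$ of
the relation $c_0d_0=0$.

We also use the differentials
\begin{equation}
\label{eq:known}
d_2(c_2)=h_0f_1,\qquad d_2(e_1)=0,\qquad d_2(h_5f_0)=h_0^2h_5e_0.
\end{equation}
For the first two, see \cite[Chapter VI]{BMMS} and \cite{Br}. The third
follows from $d_2(h_5)=h_0h_4^2$ \cite{Ad} and $d_2(f_0)=h_0^2e_0$
\cite{MT} by the Leibniz rule, since $h_4f_0=0$.

Let $C\sigma=S^0\cup_\sigma e^8$. Its Adams spectral sequence is a module
over that of the sphere. The inclusion of the bottom cell and the projection
to the top cell give an exact sequence
\begin{equation}
\label{eq:les}
\Ext^{s-7,f-1}\xrightarrow{h_3}\Ext^{s,f}\xrightarrow{\iota}
\Ext^{s,f}(C\sigma)\xrightarrow{\pi}\Ext^{s-8,f}
\xrightarrow{h_3}\Ext^{s-1,f+1}.
\end{equation}
When $h_3y=0$, we write $\overline{y}$ for a fixed element with
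$\pi(\overline{y})=y$. By (B) and the relation $h_2h_3=0$, there are
elements $\overline{h_2}$, $\overline{h_1h_3}$, and $\overline{h_0c_2}$, of
degrees $(11,1)$, $(16,2)$, and $(49,4)$. Note that $d_2(\overline{h_2})=0$,
because $\Ext^{10,3}$ and $\Ext^{2,3}$ both vanish.

Since $\nu\sigma=0$, the map $\nu$ extends to a map
$\Sigma^3C\sigma\to S^0$, which is zero in mod $2$ homology. Its cofiber
therefore gives a short exact sequence in homology, with connecting
homomorphism
\[
\phi\colon\Ext^{s,f}(C\sigma)\longrightarrow\Ext^{s+3,f+1}.
\]
Such a connecting homomorphism commutes with Adams differentials
\cite[Theorem 2.3.4]{Rav}. Thus $\iota$, $\pi$, and $\phi$ are all
$\Ext$-linear and commute with $d_2$. By construction, $\phi(\iota(y))=h_2y$
and $\phi(\overline{y})\in\langle h_2,h_3,y\rangle$. In particular,
$\phi(\overline{h_2})=h_3^2$, because $\langle h_2,h_3,h_2\rangle=h_3^2$
with no indeterminacy \cite{Ad}.

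Everything rests on one relation.

\begin{lem}
\label{lem:relation}
In $\Ext^{49,5}(C\sigma)$, we have
\[
h_0\cdot\overline{h_0c_2}=e_1\cdot\overline{h_2}+\iota(h_5f_0).
\]
\end{lem}

\begin{proof}
Since $h_0^2c_2=h_2e_1$, exactness of \eqref{eq:les} gives
\[
h_0\cdot\overline{h_0c_2}+e_1\cdot\overline{h_2}=\iota(y)
\]
for some $y$ in $\Ext^{49,5}$. Apply $\phi$. The first term goes to zero,
because $\phi(\overline{h_0c_2})$ lies in $\Ext^{52,5}=\{0,D_1\}$ and
$h_0D_1=0$. We are left with $h_3^2e_1=h_2y$. Hence $y$ is non-zero by (D),
and $y=h_5f_0$ by (A).
\end{proof}

\begin{thm}
\label{thm:main}
The differential $d_2(D_1)=h_0^2h_3g_2$ holds in the classical Adams
spectral sequence.
\end{thm}

\begin{proof}
On the top cell, we have $d_2(h_0c_2)=h_0^2f_1=h_1h_3d_1$. By exactness,
\begin{equation}
\label{eq:z}
d_2(\overline{h_0c_2})=d_1\cdot\overline{h_1h_3}+\iota(z)
\end{equation}
for some $z$ in $\Ext^{48,6}$. Multiply by $h_0$, and use $h_0d_1=0$,
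Lemma \ref{lem:relation}, and \eqref{eq:known}:
\[
\iota(h_0z)=d_2(h_0\cdot\overline{h_0c_2})
=d_2(e_1\cdot\overline{h_2})+\iota(d_2(h_5f_0))
=\iota(h_0^2h_5e_0).
\]
The right side is non-zero, by (D) and because $\Ext^{41,6}=0$ makes $\iota$
injective in this degree. Hence $z$ is non-zero, and $z=h_0h_5e_0$ by (A).

Now apply $\phi$ to \eqref{eq:z}. The term $d_1\cdot\overline{h_1h_3}$ goes
to zero, because $\phi(\overline{h_1h_3})$ lies in $\Ext^{19,3}=\{0,c_1\}$
and $c_1d_1=0$. Therefore
\[
d_2(\phi(\overline{h_0c_2}))=h_2\cdot h_0h_5e_0=h_0^2h_3g_2.
\]
This is non-zero, so $\phi(\overline{h_0c_2})$ is the non-zero element $D_1$
of $\Ext^{52,5}$.
\end{proof}

\begin{cor}
The differential $d_2(D_1)=h_0^2h_3g_2$ also holds in the
$\mathbb{C}$-motivic Adams spectral sequence.
\end{cor}

\begin{proof}
After inverting $\tau$, the motivic Adams spectral sequence becomes the
classical one tensored with $\mathbb{F}_2[\tau^{\pm1}]$, and the motivic
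$D_1$ becomes a unit multiple of the classical $D_1$ \cite{DI1}.
Theorem \ref{thm:main} thus shows that the motivic $d_2(D_1)$ is non-zero.
It lies in stem $51$, filtration $7$, and weight $28$, where the only
non-zero element of the motivic $E_2$-page is $h_0^2h_3g_2$ \cite{DI1, DI2}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:main} shows along the way that $D_1$ belongs
to $\langle h_2,h_3,h_0c_2\rangle$. We claim no novelty for this bracket,
since brackets of this form are tabulated in \cite{BR}. It was suggested to
us by Tangora's leading term
$\lambda_4\lambda_7\lambda_{11}\lambda_{15}\lambda_{15}$ for $D_1$
\cite{Tan, IX}, whose last three factors represent $c_2$. The proof itself
does not use this representative.
\end{rem}

\begin{rem}
Applying the higher Leibniz rule to $\langle h_2,h_3,h_0c_2\rangle$ gives no
information, because the indeterminacy $h_2\cdot\Ext^{48,6}$ of the
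resulting bracket contains $h_0^2h_3g_2$. This indeterminacy is the unknown
$z$ in \eqref{eq:z}. Working in $C\sigma$ lets us detect $z$ by
multiplication by $h_0$ before we apply $\phi$. After applying $\phi$ it
would be too late, since $h_0$ annihilates both $D_1$ and $h_0^2h_3g_2$.
\end{rem}

\end{document}
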